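\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Black-bounces with arbitrary throats and anti-throats and optimal energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine which areas are compatible with the energy conditions in static,
spherically symmetric black-bounce spacetimes of general relativity. The null energy condition must
fail wherever the areal radius is strictly convex, and we show that there is no other obstruction.
For every asymptotically linear areal radius that is concave at large distances, we give in closed
form a lapse function for which the spacetime is geodesically complete and the null, weak, strong,
and dominant conditions hold at every point of concavity, on both sides of the horizon. The remaining
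violation is hidden by the horizon and can be made arbitrarily small at bounded Kretschmann scalar.
This gives algebraic metrics with any number of throats and anti-throats, of any prescribed radii,
that obey all four conditions outside the horizon. A second construction has an exactly Schwarzschild
or Reissner--Nordstr\"om exterior. We also prove that a black-bounce of mass $M$ obeying the weak
condition outside its horizons has radial averaged null energy below $-1/(4\pi M)$, and that this
constant is optimal for every possible arrangement of throats.
\end{abstract}

\maketitle

%========================================================
\section{Introduction}\label{S:intro}
%========================================================
Under the null energy condition, a spacetime with a trapped surface and a noncompact Cauchy surface is
geodesically incomplete \cite{Penrose}. A regular black hole must give up one of these hypotheses.
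Bardeen's model keeps the null condition and places a regular center behind a Cauchy horizon
\cite{Bardeen}. In the black-bounce of Simpson and Visser \cite{SV}, as in the earlier black universes
\cite{BF}, the area of the spheres passes instead through a positive minimum, called a throat. Some
exotic matter is then unavoidable. In the Simpson--Visser metric it fills the whole exterior, and Lobo
and collaborators traced this to the convexity of the areal radius \cite{Lobo}.

Rodrigues and Silva \cite{RS} kept the Simpson--Visser lapse and changed the area. They found models
with up to three throats, separated by maxima of the area, called anti-throats. For one regular model
their plots show the null, weak, and strong conditions holding outside the horizon. The dominant
condition is violated in all their models. They later obtained an adjustable number of throats from an
oscillating lapse and area \cite{RS2}. There the throats all have the same radius, and each energy
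condition holds in some regions and fails in others. Related wormholes were studied in \cite{Crispim}.

Other works confine the exotic matter. Bronnikov found black-bounces whose scalar source is phantom
only in the strong-field region \cite{Bronnikov}. The bounce of Lessa and Olmo \cite{LO} is
Reissner--Nordstr\"om down to the throat, but it contains a thin shell \cite{LMO}, and thin shells also
support the models of \cite{Junior}. The violation is then a delta function. For traversable
wormholes, Visser, Kar, and Dadhich showed that a volume integral of the violation can be arbitrarily
small \cite{VKD}.

These works do not tell us which areas a black-bounce can have without exotic matter outside the
horizon, in how small a set the violation can be confined, or how large it must be. We answer these
questions by reversing the procedure of \cite{RS}: the area is arbitrary, and the lapse is adapted to
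it. Theorem~\ref{T1} gives a necessary and sufficient condition on the area, together with a
closed-form lapse for which all four energy conditions hold on the largest set that the area allows.
Corollary~\ref{C1} realizes every list of throat and anti-throat radii by an algebraic metric.
Theorem~\ref{T2} gives the same control of the interior when the exterior is exactly Schwarzschild or
Reissner--Nordstr\"om. In both constructions the pointwise violation is as small as we wish. The
averaged violation is not, and Theorem~\ref{T3} gives its optimal bound.

Section~\ref{S:general} collects the formulas for the curvature and the energy conditions. The new
spacetimes and the lower bounds are in Sec.~\ref{S:new}, and Sec.~\ref{S:conclusion} contains the
conclusions. The causal structure is treated in Appendix~\ref{S:app}.

The signature is $(+,-,-,-)$, the units are $G=c=1$, and $\kappa^2=8\pi$.

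%========================================================
\section{General black-bounce spacetimes}\label{S:general}
%========================================================
\subsection{Metric and curvature}
We consider the line element
\begin{equation}
ds^2=f(r)\,dt^2-\frac{dr^2}{f(r)}-\Sigma(r)^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),
\qquad r\in\mathbb R,\label{ele}
\end{equation}
where the lapse function $f$ and the areal radius $\Sigma>0$ are smooth. Throats and anti-throats are
the local minima and maxima of the area $4\pi\Sigma^2$. We call $\Sigma$ \emph{asymptotically linear}
if $\Sigma'\to\pm1$ and $\Sigma''=O(|r|^{-3})$ as $r\to\pm\infty$. Then $\Sigma'=\pm1+O(r^{-2})$ and
$\Sigma=|r|+c_\pm+O(|r|^{-1})$ for some constants $c_\pm$. We shall often use the following
consequence of concavity:
\begin{equation}
\Sigma''\le0\ \text{ on a half-line}\quad\Longrightarrow\quad|\Sigma'|\ge1\ \text{ on that half-line}.
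\label{slope}
\end{equation}

By a \emph{black-bounce} we mean a metric \eqref{ele} in which $\Sigma$ is asymptotically linear,
$f=1-2M_\pm/|r|+O(r^{-2})$ as $r\to\pm\infty$, and $f$ has exactly two zeros $r_-<r_+$, both simple.
The exterior regions are $r\le r_-$ and $r\ge r_+$, and their masses are $M_\mp$ respectively.
Appendix~\ref{S:app} shows that the Kruskal-type extension of every such metric is geodesically
complete. The Kretschmann scalar is \cite{Lobo}
\begin{equation}
K=f''^2+\frac{2(f'\Sigma')^2+2(f'\Sigma'+2f\Sigma'')^2}{\Sigma^2}
+\frac{4(1-f\Sigma'^2)^2}{\Sigma^4}.\label{Kret}
\end{equation}

\subsection{Energy conditions}
It is convenient to introduce the dimensionless functions
\begin{equation}
X=(\Sigma^2f')',\qquad Y=2-\left[f\,(\Sigma^2)'\right]',\qquad Z=-2|f|\Sigma\Sigma'',\label{XYZ}
\end{equation}
which satisfy
\begin{equation}
Y-X=2-(f\Sigma^2)''.\label{YX}
\end{equation}
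The Einstein equations for \eqref{ele}, written out in \cite{Lobo,RS}, then become
\begin{equation}
\kappa^2\Sigma^2\,T^t{}_t=\frac Y2-f\Sigma\Sigma'',\qquad
\kappa^2\Sigma^2\,T^r{}_r=\frac Y2+f\Sigma\Sigma'',\qquad
\kappa^2\Sigma^2\,T^\theta{}_\theta=-\frac X2-f\Sigma\Sigma''.\label{Einstein}
\end{equation}
Where $f>0$, the energy density and radial pressure are $\rho=T^t{}_t$ and $p_r=-T^r{}_r$. Where $f<0$,
they are $\rho=T^r{}_r$ and $p_r=-T^t{}_t$. The tangential pressure is $p_t=-T^\theta{}_\theta$. With
the labels of \cite{RS}, the relevant combinations, multiplied by $\kappa^2\Sigma^2$, are
\begin{equation}
\begin{array}{ll|cc}
 & & f>0 & f<0\\ \hline
NEC_1 & \rho+p_r & Z & Z\\
NEC_2 & \rho+p_t & \ (X+Y)/2\ & \ (X+Y)/2+Z\ \\
SEC_3 & \rho+p_r+2p_t\ & X & X+2Z\\
DEC_1 & \rho-p_r & Y & Y\\
DEC_2 & \rho-p_t & \ (Y-X)/2+Z\ & (Y-X)/2\\
WEC_3 & \rho & (Y+Z)/2 & (Y+Z)/2
\end{array}\label{list}
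\end{equation}
The null, weak, strong, and dominant conditions all hold exactly when the six entries are non-negative
\cite{book}. We say that the \emph{violation is at most $\epsilon$} if no entry is ever smaller than
$-\epsilon$. This measure refers to the eigenvalues of $T^\mu{}_\nu$, so it does not depend on the
coordinates.

A radial null geodesic of unit energy has $r$ as an affine parameter, and its tangent $k^\mu$ obeys
\begin{equation}
T_{\mu\nu}k^\mu k^\nu=-\frac{\Sigma''}{4\pi\Sigma}.\label{Tkk}
\end{equation}
This also holds on a horizon, by continuity. From \eqref{list} and \eqref{Tkk} we read off the
following lemma, whose first part is known \cite{Lobo}.

\begin{lemma}\label{L1}
(a) Wherever $\Sigma''>0$, the null condition fails, and hence so do the other three.

(b) At a point with $f\neq0$ and $\Sigma''\le0$, all four conditions hold if $Y\ge X\ge0$. If $f>0$,
it is enough that $X\ge0$, $Y\ge0$, and $Y-X+2Z\ge0$.
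\end{lemma}

In all our models the conditions hold on both sides of each horizon, so they hold on the horizon too.

%========================================================
\section{New black-bounce spacetimes}\label{S:new}
%========================================================
\subsection{Spacetimes with an arbitrary area}

\subsubsection{General model}
Let $\Sigma$ be asymptotically linear, with $\Sigma''\le0$ for $|r|\ge L_0>0$. Nothing is assumed about
its shape for $|r|<L_0$. Fix any $L>L_0$. Let $\Sigma_{\min}$ and $\Sigma_{\max}$ be the extreme
values of $\Sigma$ on $[-L,L]$, and let $B=2+\max_{[-L,L]}|(\Sigma^2)''|$. We choose
\begin{equation}
0<\delta<\min\left\{(L-L_0)\frac{\Sigma_{\min}}{\Sigma_{\max}},\ \frac{2\Sigma_{\max}}{\sqrt B}\right\},
\qquad \eta=\frac{\delta^2}{8\Sigma_{\max}^2},\label{par}
\end{equation}
so that $\delta<L$, $\eta B<1/2$, and $\eta<1/4$. The model is
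\begin{equation}
f(r)=\frac{1}{1-\eta}\left[\frac{\chi_+^2+\chi_-^2}{\Sigma^2}-\eta\right],\qquad
\chi_\pm=\frac{\pm r-L+\sqrt{(\pm r-L)^2+\delta^2}}{2}.\label{lapse}
\end{equation}
For $\Sigma=r>L$, $\delta=0$, and $\eta$ regarded as free, this is the Reissner--Nordstr\"om lapse with
$Q^2/M^2=1-\eta$. It is modeled on the familiar Einstein--Maxwell--scalar solutions, in which
$f\Sigma^2$ is quadratic in $r$ (see, e.g., \cite{HY}). The functions $\chi_\pm$ switch the quadratic
off in the interior.

\begin{theorem}\label{T1}
An asymptotically linear $\Sigma$ is the areal radius of a black-bounce that obeys all four energy
conditions in its exterior regions if and only if $\Sigma''\le0$ for all large $|r|$. In that case the
model \eqref{par}--\eqref{lapse} has the following properties.
\begin{enumerate}
\item[(i)] It is a black-bounce with $L_0<|r_\pm|<L$ and $M_\pm=(L+c_\pm)/(1-\eta)>0$. All throats and
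anti-throats lie between the horizons.
\item[(ii)] All four energy conditions hold at every point where $\Sigma''\le0$, and only there.
\item[(iii)] As $\delta\to0$, the violation is $O(\delta^2)$ and $K$ stays uniformly bounded. For small
$\delta$, the only entries of \eqref{list} that can be negative are $NEC_1$ and $SEC_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{L1}(a). Sufficiency follows from (i) and (ii). We write $P=\chi_+^2+\chi_-^2$
and $f_0=P/\Sigma^2$.

\emph{Auxiliary functions.} The function $\chi(x)=(x+\sqrt{x^2+\delta^2})/2$ is positive, increasing,
and strictly convex. It satisfies $\chi(0)=\delta/2$, and $\chi(-x)<\delta^2/(4x)$ for $x>0$. Moreover,
\begin{equation}
(\chi^2)''=1+\psi(x),\qquad \psi=\frac{3\tau-\tau^3}{2},\qquad \tau=\frac{x}{\sqrt{x^2+\delta^2}},
\end{equation}
and $\psi$ is odd and strictly increasing. Since $\chi_\pm=\chi(\pm r-L)$, we obtain
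\begin{equation}
w\equiv2-P''=\psi(r+L)-\psi(r-L)>0.
\end{equation}
For $|r|\le L$, both terms of $w=\psi(L+r)+\psi(L-r)$ are non-negative, and one of them has argument at
least $L>\delta$. Therefore
\begin{equation}
w>\psi(\delta)=\frac{5}{4\sqrt2}>\frac34\qquad\text{for }|r|\le L.\label{w}
\end{equation}

\emph{Two identities.} We have $(1-\eta)\Sigma^2f'=P'-2P\Sigma'/\Sigma$. Differentiating this, and
using \eqref{YX}, we find
\begin{align}
(1-\eta)X&=2\sum_\pm\left[\left(\chi_\pm'-\chi_\pm\frac{\Sigma'}{\Sigma}\right)^2
+\chi_\pm\chi_\pm''\right]-2f_0\Sigma\Sigma''\ >\ -2f_0\Sigma\Sigma'',\label{idX}\\
(1-\eta)(Y-X)&=w-\eta\left[2-(\Sigma^2)''\right].\label{idY}
\end{align}
In particular, $X>0$ wherever $\Sigma''\le0$.

\emph{Horizons.} For $|r|\le L_0$, the bound on $\chi(-x)$ and \eqref{par} give
\begin{equation}
P<\frac{\delta^4}{8(L-L_0)^2}<\eta\,\Sigma_{\min}^2,
\end{equation}
so $f<0$. At $r=\pm L$ we have $f_0>\delta^2/(4\Sigma_{\max}^2)=2\eta$, so $f>0$. Let $r_+\in(L_0,L)$
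be the first zero of $f$ after $L_0$. Then $f'>0$ somewhere in $(L_0,r_+)$. Since $X>0$ for $r\ge L_0$,
the function $\Sigma^2f'$ increases there, and so $f'>0$ for all $r\ge r_+$. Thus $r_+$ is a simple
zero and the only positive one. The same argument applies for $r<0$. It also shows that
\begin{equation}
f_0>2\eta\qquad\text{for }|r|\ge L.\label{f0}
\end{equation}
At large $|r|$ we have $P=(|r|-L)^2+O(1)$, which gives the stated masses. By \eqref{slope},
$L+c_\pm\ge\Sigma(\pm L)>0$, and $\Sigma$ has no critical point with $|r|\ge L_0$. This proves (i).

\emph{Energy conditions for $|r|\le L$.} Equations \eqref{w} and \eqref{idY} give
\begin{equation}
Y-X>\frac34-\eta B>\frac14.\label{gap}
\end{equation}
Hence $Y>X>0$ wherever $\Sigma''\le0$, and Lemma~\ref{L1}(b) applies.

\emph{Energy conditions for $|r|\ge L$.} Here $f>0$ and $\omega\equiv-2\Sigma\Sigma''\ge0$. By
\eqref{slope}, $2-(\Sigma^2)''=2(1-\Sigma'^2)+\omega\le\omega$. Therefore
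\begin{equation}
(1-\eta)X>f_0\,\omega,\qquad(1-\eta)(Y-X)>-\eta\,\omega,\qquad(1-\eta)Z=(f_0-\eta)\,\omega.
\end{equation}
Combining these with \eqref{f0},
\begin{equation}
(1-\eta)Y>(f_0-\eta)\,\omega\ge0,\qquad(1-\eta)(Y-X+2Z)>(2f_0-3\eta)\,\omega\ge0,\label{outer}
\end{equation}
and Lemma~\ref{L1}(b) applies again. Together with Lemma~\ref{L1}(a), this proves (ii).

\emph{The limit $\delta\to0$.} A violation can occur only for $|r|\le L$. There $\chi_\pm\le\delta/2$,
so $f_0$, $f$, and $Z$ are $O(\delta^2)$, and $X\ge-O(\delta^2)$ by \eqref{idX}. In view of
\eqref{gap}, the entries $NEC_1$ and $SEC_3$ are at least $-O(\delta^2)$, and the other four are at
least $1/8-O(\delta^2)$. Finally, $0<P''<2$, $P'=O(1+|r|)$, and $P=O(1+r^2)$ on the whole line,
uniformly in $\delta$. Hence $f$, $f'$, and $f''$ are uniformly bounded, and so is \eqref{Kret}.
\end{proof}

The theorem decides the question for the areas already in the literature. The three-throat model of
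\cite{RS} that obeys the null condition outside the horizon has
\begin{equation}
\Sigma^2=\frac{2(m^2+r^2)}{e^{2m^2/r^2-m^4/(2r^4)}+1},\qquad
\Sigma=|r|-\frac{3m^4}{8|r|^3}+O(|r|^{-5}).
\end{equation}
It is concave at large $|r|$, so with the lapse \eqref{lapse} it obeys the dominant condition outside
the horizon as well. The same is true of the area $\Sigma^2=r^2\cos^2(a_0/\sqrt{a^2+r^2})+a^2$ of
\cite{RS2} when $a_0>a$, since then $\Sigma^2=r^2+a^2-a_0^2+O(r^{-2})$ is concave in the same sense. On
the other hand, the area $\Sigma^2=(d^2+r^2)e^{b^2/(c_3+r^2)}$ of \cite{RS} has $\Sigma''>0$ at large
$|r|$, and no lapse can remove its exterior violation.

\subsubsection{Model $\Sigma(r)=\Pi(r)^{1/(2N)}$}
We now prescribe the radii. A \emph{list} is a sequence of positive numbers
\begin{equation}
R_1<R_2>R_3<\dots>R_{2N-1}.\label{radii}
\end{equation}
A spacetime \emph{realizes} the list if $\Sigma$ has exactly $2N-1$ critical points and takes these
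values at them, in order. It then has $N$ throats and $N-1$ anti-throats.

\begin{corollary}\label{C1}
Every list is realized by a black-bounce whose functions $f$ and $\Sigma$ are algebraic and
real-analytic in $r$, and which has the properties (i)--(iii). In particular, it obeys all four energy
conditions outside the horizons.
\end{corollary}

\begin{proof}
It suffices to find $\Sigma$. For $N=1$ we take
\begin{equation}
\Sigma=R_1+\frac{r^2}{\sqrt{r^2+b^2}},\qquad\Sigma''=\frac{b^2(2b^2-r^2)}{(r^2+b^2)^{5/2}},\qquad b>0.
\end{equation}
For $N\ge2$ we use a polynomial with prescribed critical values. Its existence is a classical result
\cite{Davis}, and we include the short argument. Given $x_1\le\dots\le x_{2N-1}$, set
\begin{equation}
d_j=x_{j+1}-x_j,\qquad I_j=2N\int_{x_j}^{x_{j+1}}\prod_i|x-x_i|\,dx .
\end{equation}
The $I_j$ are continuous functions of the gaps, homogeneous of degree $2N$, and $I_j=0$ if and only if
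$d_j=0$. So $d\mapsto I/\sum_jI_j$ maps the simplex $\{d_j\ge0,\ \sum_jd_j=1\}$ continuously to itself,
and each face into itself. Such a map is homotopic to the identity on the boundary, and is therefore
onto. After rescaling and translating, we can thus arrange that
$I_j=|R_{j+1}^{2N}-R_j^{2N}|$ and $\sum_jx_j=0$, with distinct $x_j$. The monic polynomial
\begin{equation}
\Pi(r)=R_1^{2N}+2N\int_{x_1}^r\prod_i(x-x_i)\,dx
\end{equation}
has the critical values $R_j^{2N}$, so it is positive. Hence $\Sigma=\Pi^{1/(2N)}$ realizes the list.
The leading terms of $\Pi$ are $r^{2N}-\frac{N}{2(N-1)}\big(\sum_jx_j^2\big)r^{2N-2}$, and so
\begin{equation}
\Sigma=|r|-\frac{\sum_jx_j^2}{4(N-1)|r|}+O(r^{-2}),\qquad
\Sigma''=-\frac{\sum_jx_j^2}{2(N-1)|r|^3}+O(r^{-4}).
\end{equation}
Thus $\Sigma$ is asymptotically linear and concave at large $|r|$, and Theorem~\ref{T1} applies.
\end{proof}

\subsubsection{Model $\Sigma(r)=\left[(r^2-1)^2+1\right]^{1/4}$}
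We give one example with all constants fixed. In units of the throat radius, this area has throats at
$r=\pm1$ and an anti-throat of radius $2^{1/4}$ at $r=0$. Its derivatives are
\begin{equation}
\Sigma''=-\frac{r^4-5r^2+2}{\Sigma^7},\qquad(\Sigma^2)''=\frac{2(r^2-1)}{\Sigma^2}+\frac{4r^2}{\Sigma^6}.
\end{equation}
We may take $L_0=11/5$ and $L=3$, so that $\Sigma_{\min}=1$ and $\Sigma_{\max}=65^{1/4}<3$. Since
$|r^2-1|\le\Sigma^2$ and $r^2\le\sqrt2\,\Sigma^2$, we have $B\le4+4\sqrt2<10$. Then \eqref{par} is
satisfied by
\begin{equation}
\delta=\frac14,\qquad\eta=\frac{1}{128\sqrt{65}}.
\end{equation}
The horizons lie in $11/5<|r|<3$. The four energy conditions hold everywhere except in the two layers
$5-\sqrt{17}<2r^2<5+\sqrt{17}$, one around each throat.

\subsubsection{Model with a single horizon}\label{SS:single}
As in the Simpson--Visser spacetime, the second horizon of the models above is a Cauchy horizon. It can
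be removed. Let $\Sigma$ be asymptotically linear as $r\to+\infty$ and concave for $r\ge L_0$, and let
$\Sigma$, $1/\Sigma$, $\Sigma'$, and $\Sigma''$ be bounded for $r\le L$. For example, $\Sigma$ may be
periodic for $r<0$, with infinitely many throats. We define $\Sigma_{\min}$, $\Sigma_{\max}$, and $B$
by infima and suprema over $r\le L$, and we drop $\chi_-$ from \eqref{lapse}.

Now $w=1+\psi(L-r)$ is positive everywhere and at least $1$ for $r\le L$. The proof of
Theorem~\ref{T1} therefore applies with $r$ in place of $|r|$. It gives a single simple horizon,
together with properties (ii) and (iii). This spacetime is geodesically complete and globally
hyperbolic (Appendix~\ref{S:app}).

\subsubsection{Field sources}
With a source in nonlinear electrodynamics, several throats lead to a multivalued Lagrangian with cusps
\cite{Crispim,RS2}. This is avoided by coupling a scalar field to a linear Maxwell field, as was done
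for black-bounces in \cite{nonmin}:
\begin{equation}
\kappa^2\mathcal L=h(\phi)\,\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-\tfrac12W(\phi)F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Following \cite{Bronnikov}, we take a magnetic field $F_{\theta\varphi}=q\sin\theta$ and a monotonic
profile $\phi=\arctan(r/L)$. The Maxwell equations hold identically, and
\begin{equation}
\kappa^2T^\mu{}_\nu=hf\phi'^2\,{\rm diag}(1,-1,1,1)+V\delta^\mu_\nu+\frac{Wq^2}{\Sigma^4}\,{\rm diag}(1,1,-1,-1).
\end{equation}
Comparison with \eqref{Einstein} gives single-valued smooth functions of $\phi$,
\begin{equation}
h=-\frac{\Sigma''}{\Sigma\phi'^2},\qquad V=\frac{Y-X}{4\Sigma^2},\qquad W=\frac{\Sigma^2(X+Y)}{4q^2}.
\end{equation}
The scalar equation follows from the Bianchi identity, because $\phi'\neq0$. The reconstruction is
standard, and what Theorem~\ref{T1} adds is the signs. By \eqref{idX}, \eqref{gap}, and \eqref{outer},
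$W>0$ everywhere for small $\delta$. The scalar is phantom only where $\Sigma''>0$, inside the horizon.

\subsection{Spacetimes with a Reissner--Nordstr\"om exterior}
The models above become cold as $\delta\to0$, since $f'(r_\pm)=O(\delta)$. We now fix the exterior, and
with it the temperature. Attaching some bouncing interior to a given exterior is easy. The point of the
next theorem is that the energy conditions stay under control in that interior.

\begin{theorem}\label{T2}
Let $0\le|Q|<M$ and $R_H=M+\sqrt{M^2-Q^2}$, and take any list with $R_1,R_{2N-1}<R_H$. For every small
$\epsilon>0$, the list is realized by a smooth black-bounce whose exterior regions are exactly
Reissner--Nordstr\"om with parameters $M$ and $Q$. All four energy conditions hold wherever
$\Sigma''\le0$, the violation is $O(\epsilon)$, and $K$ is bounded independently of $\epsilon$.
Moreover,
\begin{equation}
\int_{-\infty}^\infty\left(\frac{\Sigma'}{\Sigma}\right)^2dr=\frac{2}{R_H}+O(\epsilon).\label{int}
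\end{equation}
\end{theorem}

\begin{proof}
We first fix three smooth functions that do not depend on $\epsilon$.
\begin{enumerate}
\item[(a)] Choose $y_0$ with $\max\{R_1,R_{2N-1}\}<y_0<R_H$, and a positive function $\sigma(y)$ that
realizes the list and equals $|y|$ for $|y|\ge y_0$.
\item[(b)] Choose constants $0<z_0<z_1$ and $\gamma>0$, and a function $\mu(z)$, such that
\begin{equation}
\mu=2M-\frac{2Q^2}{R_H+z}\ \ (z\ge-z_0),\qquad\mu=0\ \ (z\le-z_1),\qquad0\le\mu'\le2-\gamma.
\end{equation}
This is possible because $\mu(0)=2\sqrt{M^2-Q^2}>0$ and $\mu'(0)=2Q^2/R_H^2<2$. We note that
\begin{equation}
2-\mu'(0)-\frac{2\mu(0)}{R_H}=0.\label{mu0}
\end{equation}
\item[(c)] Choose a step function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1,\infty)$,
and $\beta'>0$ in between.
\end{enumerate}

\emph{The metric.} Put $z=|r|-r_H$, and let $y(r)$ be the odd function with
\begin{equation}
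y'=\epsilon+(1-\epsilon)\,\beta\!\left(\epsilon\ln\frac{\epsilon R_H}{|z|}\right)\ \ (z<0),
\qquad y'=1\ \ (z\ge0).
\end{equation}
Thus $y'=\epsilon$ for $z\le-\epsilon R_H$, and $y'=1$ for $z\ge-z_\epsilon$, where
$z_\epsilon=\epsilon R_He^{-1/\epsilon}$. The constant $r_H=R_H/\epsilon+O(1)$ is fixed by
$y(r_H)=R_H$. We define
\begin{equation}
\Sigma(r)=\sigma(y(r)),\qquad f(r)=\int_{r_H}^{|r|}\frac{\mu(s-r_H)}{\Sigma(s)^2}\,ds.
\end{equation}
For small $\epsilon$ and $z\ge-z_1$, we have $|y|\ge R_H-\epsilon(R_H+z_1)>y_0$, so $\Sigma=|y|$ is even
in $r$ there. For $z\le-z_1$ the lapse is constant. Hence $f$ is smooth, its only zeros are the simple
zeros $\pm r_H$, and
\begin{equation}
X=\mu'(z)\ge0,\qquad|f|\le\frac{\mu(0)}{y_0^2}\min\{|z|,z_1\}\ \ (z<0).\label{fbound}
\end{equation}
Since $y'>0$, the list is realized. For $z<0$, Eq.~\eqref{XYZ} gives
\begin{equation}
Y-X=2-\mu'-\frac{2\mu|\Sigma'|}{\Sigma}+2|f|\left(\Sigma'^2+\Sigma\Sigma''\right).\label{YX2}
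\end{equation}

\emph{Region $z\ge-z_\epsilon$.} Here $\Sigma=R_H+z$, and the integral gives
$f=1-2M/\Sigma+Q^2/\Sigma^2$. The metric is Reissner--Nordstr\"om, with $X=Y\ge0$ and $Z=0$.

\emph{Region $-\epsilon R_H<z<-z_\epsilon$.} Here $|\Sigma'|\le1$, $\Sigma=R_H+O(\epsilon)$, and
\begin{equation}
\Sigma''=(1-\epsilon)\frac{\epsilon\,\beta'}{|z|}>0.\label{layer}
\end{equation}
By \eqref{fbound}, $f\Sigma''$ and $Z$ are $O(\epsilon)$. By \eqref{YX2} and \eqref{mu0},
$Y-X\ge2-\mu'-2\mu/\Sigma=O(\epsilon)$. Since $X\ge0$, every entry of \eqref{list} is at least
$-O(\epsilon)$.

\emph{Region $z\le-\epsilon R_H$.} Here $\Sigma'=O(\epsilon)$ and $\Sigma''=O(\epsilon^2)$. So
$Z=O(\epsilon^2)$ and $Y-X\ge\gamma-O(\epsilon)>0$. The violation is $O(\epsilon^2)$, and
Lemma~\ref{L1}(b) applies wherever $\Sigma''\le0$.

\emph{Curvature and the integral.} In all three regions, $1/\Sigma$, $\Sigma'$, $f$, $f'$,
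$f\Sigma''$, and $f''=(X-2\Sigma\Sigma'f')/\Sigma^2$ are bounded independently of $\epsilon$, and so is
\eqref{Kret}. The exterior regions contribute $2/R_H$ to \eqref{int}. The set $-\epsilon R_H<z<0$
contributes at most $2\epsilon R_H/y_0^2$, and the rest at most
$\epsilon\int_{-R_H}^{R_H}(\sigma'/\sigma)^2dy$.
\end{proof}

\subsection{Lower bounds on the violation}
In both constructions $\rho+p_r$ is small because $\Sigma''$ is small or is multiplied by a small
$|f|$. The null energy \eqref{Tkk} has no such factor. Its integral along a complete radial ray is
\begin{equation}
\mathcal I=\int T_{\mu\nu}k^\mu k^\nu\,dr=-\frac1{4\pi}\int_{-\infty}^\infty
\left(\frac{\Sigma'}{\Sigma}\right)^2dr.\label{ANEC}
\end{equation}
This is the usual integrated Raychaudhuri identity \cite{book}; see \cite{ZZ} for its use in
cosmological bounces. It leads to a bound in terms of the mass.

\begin{theorem}\label{T3}
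A black-bounce that obeys the weak energy condition in its exterior regions satisfies
\begin{equation}
\mathcal I<-\frac1{8\pi}\left(\frac1{M_+}+\frac1{M_-}\right).
\end{equation}
Among such black-bounces with $M_\pm=M$, a list is realized if and only if $R_1,R_{2N-1}<2M$. For each
of these lists, the supremum of $\mathcal I$ is $-1/(4\pi M)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}(a) and \eqref{slope}, $\Sigma'\ge1$ for $r\ge r_+$. Hence
\begin{equation}
\int_{r_+}^\infty\frac{\Sigma'^2}{\Sigma^2}\,dr\ge\int_{r_+}^\infty\frac{\Sigma'}{\Sigma^2}\,dr
=\frac1{\Sigma(r_+)}.
\end{equation}
The Misner--Sharp mass $m=\Sigma(1-f\Sigma'^2)/2$ obeys $m'=4\pi\rho\Sigma^2\Sigma'\ge0$ in this region.
It equals $\Sigma(r_+)/2$ at the horizon and tends to $M_+$. This gives the spherical Penrose
inequality $\Sigma(r_+)\le2M_+$ \cite{Hayward}. The same holds in the other exterior. The interior
contributes a strictly positive amount to the integral in \eqref{ANEC}, which proves the bound.

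The critical points of $\Sigma$ lie between the horizons, and $\Sigma$ decreases from each horizon to
the nearest one. So $R_1,R_{2N-1}<2M$ is necessary. Conversely, Theorem~\ref{T2} with $Q=0$ realizes
each such list, with $\mathcal I=-1/(4\pi M)+O(\epsilon)$.
\end{proof}

Thus additional throats do not change the optimal averaged violation, and the inner throats and
anti-throats can be much larger than the horizon.

A small pointwise violation also has a cost. For a radial timelike geodesic of energy $E$, the
transverse tidal acceleration per unit length is $(E^2-f)\Sigma''/\Sigma-f'\Sigma'/(2\Sigma)$. Let
$\mathcal T=\sup\Sigma''/\Sigma$. In Theorem~\ref{T1} this number does not depend on $\delta$. In
Theorem~\ref{T2}, Eq.~\eqref{layer} gives only $\mathcal T=O(e^{1/\epsilon})$. For a Schwarzschild
exterior, such exponential growth cannot be avoided.

\begin{proposition}\label{P1}
Suppose a black-bounce is Schwarzschild of mass $M$ for $r\ge r_+$, has $\Sigma\ge R_0>0$ everywhere,
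and has violation at most $\epsilon$, where $0<\epsilon<R_0^2/(16M^2)$. Then
\begin{equation}
\mathcal T\ge\frac{\epsilon}{MR_0}\exp\left(\frac{R_0^2}{16M^2\epsilon}-1\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $s=r_+-r$, $s_1=2M-R_0/2$, and $H=-f\Sigma^2$. At $s=0$ we have $H=0$ and $dH/ds=2M$. As long as
$H>0$, the entry $DEC_2$ and \eqref{YX} give $d^2H/ds^2\ge-2-2\epsilon$. Since $R_0\le2M$, we have
$2M\epsilon<R_0/4$, and so
\begin{equation}
H\ge s\left[2M-(1+\epsilon)s\right]\ge\frac{R_0s}{4}\qquad(0<s\le s_1).
\end{equation}
The entry $NEC_1$ is $Z=-2H\Sigma''/\Sigma\ge-\epsilon$. Therefore
$\Sigma''/\Sigma\le\min\{\mathcal T,2\epsilon/(R_0s)\}$ on $(0,s_1]$, and the integral of this minimum
is at most
\begin{equation}
\Lambda=\frac{2\epsilon}{R_0}\left[1+\max\left\{0,\ln\frac{MR_0\mathcal T}{\epsilon}\right\}\right].
\end{equation}
Suppose that $\Lambda<R_0/(8M^2)$. As long as $\Sigma\le2M$, we have $\Sigma'\ge1-2M\Lambda>0$, so
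$\Sigma$ keeps decreasing inward up to $s=s_1$. At that point
\begin{equation}
\Sigma\le2M-(1-2M\Lambda)s_1\le\frac{R_0}{2}+4M^2\Lambda<R_0,
\end{equation}
which is a contradiction. Hence $\Lambda\ge R_0/(8M^2)$. For $\epsilon<R_0^2/(16M^2)$ this is the stated
inequality.
\end{proof}

%========================================================
\section{Conclusion}\label{S:conclusion}
%========================================================
In this work, we showed that convexity of the areal radius is the only obstruction to the energy
conditions in a black-bounce. The failure of the dominant condition in \cite{RS} is therefore not
forced by the presence of several throats. The throats and anti-throats can have any number and any
radii, the exterior can obey all four conditions, and the hidden violation can be arbitrarily small.
Table~\ref{tab} compares the models.

\begin{table}[htb]
\centering
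\begin{tabular}{|l|c|c|c|c|}\hline
Model & Throats & Radii & All four conditions hold & Violation\\ \hline
Ref.~\cite{RS} & At most three & Set by the model & Not in the whole exterior & Not controlled\\ \hline
Corollary~\ref{C1} (algebraic) & Any number & Any list & Wherever $\Sigma''\le0$ & $O(\delta^2)$\\ \hline
Single horizon & Finite or infinite & Any bounded profile & Wherever $\Sigma''\le0$ & $O(\delta^2)$\\ \hline
Theorem~\ref{T2} (smooth) & Any number & $R_1,R_{2N-1}<R_H$ & Wherever $\Sigma''\le0$ & $O(\epsilon)$\\ \hline
\end{tabular}
\caption{Properties of the models. In the last three rows, the set $\Sigma''\le0$ contains the exterior
and the horizons, and it is the largest set allowed by Lemma~\ref{L1}. The single-horizon profile must
satisfy the bounds of Sec.~\ref{SS:single}.}\label{tab}
\end{table}

The exotic matter does not disappear in these limits. With the weak condition outside the horizons, the
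averaged null energy stays below the optimal value $-1/(4\pi M)$. The first family reduces the
pointwise violation by lowering the temperature, at bounded tidal forces. The second keeps the
temperature fixed, and for a Schwarzschild exterior it must then have exponentially large tidal forces.

Our results are restricted to static spherical metrics, and the field Lagrangian is reconstructed from
each solution. We have not studied stability, which depends on the source and is a known difficulty for
black-bounces \cite{BIK}. The stability of the new models and their rotating versions remain open.

%========================================================
\appendix
\section{Causal structure and geodesic completeness}\label{S:app}
%========================================================
In all the spacetimes above, $f$ and $1/\Sigma$ are bounded and $f$ has one or two zeros, which are
simple. Each zero is covered by a Kruskal chart $(u,v)$, and the blocks $f\neq0$ are glued along these
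charts in the standard way \cite{Walker}. With two zeros, the Carter--Penrose diagram is that of the
Simpson--Visser black-bounce, with all the throats inside each block $f<0$.

A geodesic with energy $E$, angular momentum $J$, and squared norm $\zeta\in\{0,\pm1\}$ obeys
\begin{equation}
f\dot t=E,\qquad\dot r^2=E^2-f\left(\zeta+\frac{J^2}{\Sigma^2}\right),\qquad
\ddot r=-\frac12\left[f\left(\zeta+\frac{J^2}{\Sigma^2}\right)\right]'.
\end{equation}
Since $\dot r$ is bounded, the radial and angular motions extend smoothly to all values of the affine
parameter. Suppose the geodesic is defined up to a finite value $\lambda_*$. It extends as a geodesic
if it extends continuously \cite{ONeill}, and there are four cases.
\begin{itemize}
\item If $f\neq0$ at $r(\lambda_*)$, then $\dot t$ is bounded and $t$ converges.
\item If $r(\lambda_*)$ is a horizon and $E\neq0$, then $\dot r\to\mp E$ for one choice of sign. The
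corresponding Eddington--Finkelstein time $t\pm\int dr/f$ has the bounded derivative
$(\zeta+J^2/\Sigma^2)/(E\mp\dot r)$, so it converges.
\item If $r(\lambda_*)$ is a horizon, $E=0$, and $r$ is not constant, then $u/v$ is constant near
$\lambda_*$ and $uv\to0$. The geodesic tends to the bifurcation sphere.
\item If the geodesic lies in a horizon, say $u=0$, its remaining equation is $\ddot v=Cv$ with $C$
constant, whose solutions are global.
\end{itemize}
The extension is therefore geodesically complete.

For the model of Sec.~\ref{SS:single}, $\int dr/f\to+\infty$ both as $r\to+\infty$ and as
$r\to-\infty$, so $(u,v)$ ranges over the whole plane. The projection of an inextendible causal curve to
this plane is causal. It has no endpoint, because otherwise the angular path would have finite length
and the curve itself would have an endpoint. Hence the curve meets each slice of constant Kruskal time
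exactly once, and the spacetime is globally hyperbolic.

\end{document}
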